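\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{{\bf M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[Distance distortion under a scalar curvature bound]{An elementary proof of the distance distortion estimate for Ricci flows with bounded scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the distance distortion estimate of Bamler and Zhang.
The proof uses four standard evolution identities and the Cauchy--Schwarz inequality.
It involves no entropy, no volume estimates and no pointwise heat kernel bounds.
The scalar curvature has to be bounded only along minimizing geodesics between the two points, and the constants depend only on the dimension.

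We then apply the same estimates to obtain short proofs of two further theorems of Bamler and Zhang: the Gaussian bounds for the heat kernel and the backward pseudolocality theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we revisit the work of Bamler and Zhang \cite{BZ1} on Ricci flows whose scalar curvature is bounded from above.
Our aim is to derive its results from as little as possible.
We prove the following, each in at least the generality of \cite{BZ1}:
\begin{description}
\item[\it Distance distortion estimate] Over a short time, the distance between two points changes by a bounded factor (see Theorems \ref{Thm:main} and \ref{Thm:quant}).
This is the first main theorem of \cite{BZ1}, and our main subject.
Its proof is self-contained and is complete at the end of section \ref{sec:distance}.
\item[\it Gaussian bounds] The heat kernel is bounded from both sides by Gaussians, and its gradient is bounded from above by one (see Theorem \ref{Thm:Gauss}).
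\item[\it Backward pseudolocality] A curvature bound on a ball extends a definite amount into the past (see Theorem \ref{Thm:pseudo}).
\end{description}
The cutoff function and the mean value inequalities of \cite{BZ1} are not needed for these proofs.
We do not discuss them, nor the applications in that paper.

The problem of controlling distances along a Ricci flow goes back to Hamilton \cite[section 17]{Ha}.
The difficulty is that lengths evolve by the Ricci curvature, which is not controlled pointwise by the scalar curvature.
In \cite{BZ1} this is overcome by counting disjoint balls on which a heat kernel is large.
That argument uses Perelman's reduced distance, his lower heat kernel bound and his no local collapsing theorem \cite{P}, an upper heat kernel bound coming from the entropy \cite{Z12}, a gradient estimate \cite{Z06}, and a new bound on the time derivative of heat solutions.

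A sharper estimate under a global curvature bound was deduced from the Gaussian bounds in \cite{BZ2}, by solving the heat equation backwards in time.
The bound on the shrinking of distances also follows from Bamler's theory \cite{Ba1}, given a bound on the Nash entropy; see \cite[Lemma 4.3]{WZ}.
The recent preprint \cite{Pre} treats all three topics above for complete flows.
We have seen only excerpts of it, which indicate that it too works with a gradient estimate for a backward evolution.
We claim no priority over it, in particular not for the absence of the entropy from our constants.

Let us fix some notation.
Throughout, $(\M^n,(g_t)_{t\in[0,T)})$, $T<\infty$, is a solution of $\partial_t g_t=-2\Ric$ on a compact connected manifold of dimension $n\ge2$, and $R$ is its scalar curvature.
We write $d_t$, $dg_t$ and $B(x,t,r)$ for the distance, the volume measure and the open balls of $g_t$, and we set
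\[ P(x,t,r,-\tau)=B(x,t,r)\times[t-\tau,t]. \]
The heat kernel is $K(x,t;y,s)$, and $\nu[g,\tau]$ is the infimum of Perelman's $\mu[g,\tau']$ over $0<\tau'<\tau$.

The main result is \cite[Theorem 1.1]{BZ1}, in the following slightly stronger form.

\begin{theorem}[distance distortion estimate]\label{Thm:main}
There is a constant $\alpha=\alpha(n)\in(0,\frac12]$ with the following property.

Let $t_0,t\in[0,T)$ and $0<r_0\le\sqrt{t_0}$ satisfy $|t-t_0|\le\alpha r_0^2$, and let $I$ be the closed interval with endpoints $t_0$ and $t$.
Let $d_{t_0}(x_0,y_0)\ge r_0$, and let $U\subset\M$ be a set that contains, for every $l\in I$, a minimizing $g_l$-geodesic from $x_0$ to $y_0$.
If $R\le r_0^{-2}$ on $U\times I$, then
\[ \tfrac12\,d_{t_0}(x_0,y_0)<d_t(x_0,y_0)<2\,d_{t_0}(x_0,y_0). \]
\end{theorem}

In \cite{BZ1} the factors are $\alpha$ and $\alpha^{-1}$, and $\alpha$ also depends on $\nu[g_0,2T]$.
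Note that $U$ may have empty interior.
The proof in \cite{BZ1} applies the no local collapsing theorem to balls centered on a geodesic, which calls for a scalar curvature bound on these balls.
The proof below uses the bound on $U$ alone.

Theorem \ref{Thm:main} is a consequence of an explicit estimate.
For later use we state it for the distance from a point to a set.

\begin{theorem}[explicit distortion estimate]\label{Thm:quant}
Let $x\in\M$, let $Y\subset\M$ be closed and non-empty, and let $0<s<t<T$.
Suppose that $R\le R_0$ on $U\times[s,t]$, where $R_0\ge0$ and where $U$ contains, for every $l\in[s,t]$, a $g_l$-shortest curve from $x$ to $Y$.
Put $h=t-s$ and $\Omega=R_0+n/s$.
If $\Omega h\le10^{-3}$, then
\[ d_s(x,Y)-3\sqrt{nh}\ \le\ d_t(x,Y)\ \le\ e^{30(\Omega h)^{1/3}}\big(d_s(x,Y)+11\sqrt{nh}\big). \]
\end{theorem}

Under its stronger, global assumptions, \cite{BZ2} has the better exponent $\frac12$ in place of $\frac13$.
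Both theorems are proved in section \ref{sec:distance}.

The idea for the upper bound is to compare the conjugate heat kernels based at two nearby points $(p,t)$ and $(q,t)$ by their Le Cam distance at an earlier time $s$.
This distance depends on the two measures only, and not on a Riemannian metric.
It is bounded from above by $d_t(p,q)$, and it controls the displacement of the two measures with respect to $g_s$.
If the scalar curvature at the base points is bounded, then it hardly grows when $s$ and $t$ advance at almost the same speed.
So a bound on the distance at one time turns into a bound at a later time.

The Le Cam comparison and its almost monotonicity (Lemma \ref{Lem:monotone}) are, to our knowledge, new.
The other ingredients have the following sources.
The commutator estimate in Lemma \ref{Lem:commutator}(a) is due to He and Yan \cite[section 2]{HY}, who apply it to the Nash entropy.
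A related pointwise bound is \cite[Lemma 3.1]{HP}, and the underlying pairing of $\Delta u$ with $R$ is already in \cite[Lemma 3.1]{BZ1}.
Chow and Koirala \cite{CK} studied divergences between conjugate heat kernels; the proof of Lemma \ref{Lem:sandwich}(a) passes through their Hellinger estimate, which integrates \cite[Proposition 4.2]{Ba1}.
Evolving a distance function by the heat equation, and summing over times that accumulate geometrically at the final time, are both taken from \cite{BZ2}.

Next, we recover \cite[Theorem 1.4]{BZ1}.

\begin{theorem}[Gaussian bounds]\label{Thm:Gauss}
Suppose that $R\le R_0$ everywhere, where $R_0>0$.
Let $A<\infty$, and let $0<s<t<T$ be such that $\tau=t-s$ satisfies $\tau\le AR_0^{-1}$ and $\tau<As$.
Then, for a constant $C=C(n,A,\nu[g_0,2T])$ and all $x,y\in\M$,
\begin{gather*}
\frac1{C\tau^{n/2}}\exp\Big({-\frac{Cd_s^2(x,y)}{\tau}}\Big)<K(x,t;y,s)<\frac C{\tau^{n/2}}\exp\Big({-\frac{d_s^2(x,y)}{9\tau}}\Big),\\
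|\nabla_xK(x,t;y,s)|_{g_t}<\frac C{\tau^{(n+1)/2}}\exp\Big({-\frac{d_s^2(x,y)}{18\tau}}\Big).
\end{gather*}
\end{theorem}

The proof is in section \ref{sec:Gauss}.
Like \cite{BZ1}, it starts from the known on-diagonal bounds.
For the upper bound we use an exponential weight as Davies \cite{D} does (see \cite{BY} for his method on evolving manifolds), but we let the exponent solve the heat equation.
This replaces the Moser iteration of \cite{BZ1} by one application of the Cauchy--Schwarz inequality.

Lastly, we recover \cite[Theorem 1.5]{BZ1}, with dimensional constants.

\begin{theorem}[backward pseudolocality]\label{Thm:pseudo}
There is a constant $\eps=\eps(n)>0$ with the following property.

Let $(x_0,t_0)\in\M\times(0,T)$ and $0<r_0\le\sqrt{t_0}$.
If $R\le r_0^{-2}$ on $P(x_0,t_0,r_0,-2(\eps r_0)^2)$ and $|{\Rm}|(\cdot,t_0)\le r_0^{-2}$ on $B(x_0,t_0,r_0)$, then
\[ |{\Rm}|<(\eps r_0)^{-2}\qquad\text{on}\qquad P(x_0,t_0,\eps r_0,-(\eps r_0)^2). \]
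\end{theorem}

The proof is in section \ref{sec:pseudo}.
It follows \cite{BZ1} in comparing $|{\Rm}|^{-1/2}$ with a barrier, but the barrier is explicit and there is no induction on scales.
For non-collapsed balls, Bamler \cite[Theorem 2.47]{Ba2} has removed the scalar curvature assumption altogether; see also \cite{HY}.

The paper is arranged as follows.
Section \ref{sec:prelim} recalls the evolution identities.
Section \ref{sec:distance} contains three lemmas and the proofs of the distance estimates.
Sections \ref{sec:Gauss} and \ref{sec:pseudo} contain the two applications and are independent of each other.

\section{Preliminaries}\label{sec:prelim}
Let $\Box=\partial_t-\Delta$.
For $s<t$ the heat kernel is smooth and positive, and
\[ H_{s,t}\psi(x)=\int_\M K(x,t;y,s)\psi(y)\,dg_s(y) \]
solves the heat equation with initial value $\psi$ at time $s$.
It is the mean of $\psi$ with respect to a probability measure, so the Cauchy--Schwarz inequality applies to it.
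We have $H_{s,t}=H_{l,t}H_{s,l}$ for $s\le l\le t$, and
\begin{equation}\label{eq:semigroup}
\partial_tH_{s,t}=\Delta_tH_{s,t},\qquad \partial_sH_{s,t}=-H_{s,t}\Delta_s .
\end{equation}
Hence every smooth time-dependent function $w$ satisfies
\begin{equation}\label{eq:Duhamel}
\frac d{dl}H_{l,t}w_l=H_{l,t}(\Box w)_l .
\end{equation}

The four identities that we need are the following, where $\Box u=0$:
\begin{equation}\label{eq:identities}
\begin{aligned}
\Box u^2&=-2|\nabla u|^2, &\qquad \Box|\nabla u|^2&=-2|\nabla^2u|^2,\\
\Box\Delta u&=2\langle\Ric,\nabla^2u\rangle, &\qquad \Box R&=2|{\Ric}|^2 .
\end{aligned}
\end{equation}
The last one and the maximum principle give
\begin{equation}\label{eq:Rlower}
R(\cdot,t)\ge-\frac n{2t}.
\end{equation}

Let $u_l=H_{s,l}\psi$.
By \eqref{eq:Duhamel} and the first two identities,
\[ H_{s,t}\psi^2-(H_{s,t}\psi)^2=2\int_s^tH_{l,t}|\nabla u_l|^2\,dl, \]
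and the integrand is non-increasing in $l$.
Comparing it with its values at the endpoints gives
\begin{equation}\label{eq:Poincare}
|\nabla H_{s,t}\psi|_{g_t}^2\ \le\ \frac{H_{s,t}\psi^2-(H_{s,t}\psi)^2}{2(t-s)}\ \le\ H_{s,t}|\nabla\psi|_{g_s}^2 .
\end{equation}
This is the classical semigroup argument \cite[section 4.7]{BGL}; the second inequality is the Poincar\'e inequality of Hein and Naber \cite{HN}.

We will also apply \eqref{eq:Poincare} and Lemma \ref{Lem:commutator}(b) to functions $\psi$ that are merely $1$-Lipschitz for $g_s$, with $1$ in place of $H_{s,t}|\nabla\psi|^2$.
This is justified by approximating $\psi$ uniformly with smooth $1$-Lipschitz functions.
In particular, $H_{s,t}\psi$ is then $1$-Lipschitz for $g_t$.

\section{Time derivatives of the heat flow and distance distortion estimates}\label{sec:distance}
We first bound the time derivatives of $H_{s,t}$ at a point in terms of the scalar curvature at that point.

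\begin{lemma}\label{Lem:commutator}
Let $x\in\M$ and $s<t$, and suppose that $R(x,t)-\min_\M R(\cdot,s)\le\Omega$.
Let $\psi\in C^\infty(\M)$ and put $E=H_{s,t}|\nabla\psi|_{g_s}^2(x)$.
Then
\begin{enumerate}[label=(\alph*)]
\item $|(\partial_t+\partial_s)H_{s,t}\psi|(x)\le\sqrt{\Omega E}$,
\item $|\partial_tH_{s,t}\psi|(x)\le\Big(\sqrt\Omega+\sqrt{\frac n{2(t-s)}}\Big)\sqrt E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_l=H_{s,l}\psi$ and $a(l)=H_{l,t}\Delta_lu_l(x)$.
By \eqref{eq:semigroup}, the left-hand sides of (a) and (b) are $|a(t)-a(s)|$ and $|a(t)|$.
By \eqref{eq:Duhamel} and \eqref{eq:identities} we have $a'(l)=2H_{l,t}\langle\Ric,\nabla^2u\rangle(x)$ and
\[ 2\int_s^tH_{l,t}|{\Ric}|^2(x)\,dl\le\Omega,\qquad 2\int_s^tH_{l,t}|\nabla^2u|^2(x)\,dl\le E. \]
So $\int_s^t|a'|\,dl\le\sqrt{\Omega E}$ by Cauchy--Schwarz, which proves (a).
Since $(\Delta u)^2\le n|\nabla^2u|^2$, we also have $\int_s^ta^2\,dl\le nE/2$.
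Thus $a(l)^2\le nE/(2(t-s))$ for some $l$, and (b) follows from $|a(t)-a(l)|\le\sqrt{\Omega E}$.
\end{proof}

Suppose that $R(x,l)-\min_\M R(\cdot,s)\le\Omega$ for all $l\in[s,t]$, and that $\Omega(t-s)\le10^{-3}$.
Integrating (b), we see that every function $f$ that is $1$-Lipschitz for $g_s$ satisfies
\begin{equation}\label{eq:near}
|H_{s,t}f-f|(x)\le\sqrt\Omega\,(t-s)+\sqrt{2n(t-s)}\le\tfrac32\sqrt{n(t-s)} .
\end{equation}

Now fix $p,q\in\M$.
For $s<t$ write $K_p=K(p,t;\cdot,s)$ and $K_q=K(q,t;\cdot,s)$, and define
\[ D(s,t)=\frac12\int_\M\frac{(K_q-K_p)^2}{K_p+K_q}\,dg_s . \]
This is the squared Le Cam distance \cite{LC} between the two conjugate heat kernel measures.
It is a smooth function of $(s,t)$.
Maximizing the integrand $\psi(K_q-K_p)-\frac12\psi^2(K_p+K_q)$ pointwise shows that
\begin{equation}\label{eq:variational}
D(s,t)=\max_{\psi\in C^0(\M)}\Big\{H_{s,t}\big(\psi-\tfrac12\psi^2\big)(q)-H_{s,t}\big(\psi+\tfrac12\psi^2\big)(p)\Big\},
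\end{equation}
with the maximum attained at the smooth function $\psi=(K_q-K_p)/(K_p+K_q)$.

The next lemma compares $D(s,t)$ with distances at the times $t$ and $s$.
It matters that the constant $8$ is the same in both parts.

\begin{lemma}\label{Lem:sandwich}
Let $\tau=t-s>0$.
\begin{enumerate}[label=(\alph*)]
\item We have $D(s,t)\le d_t^2(p,q)/(8\tau)$.
\item If $f$ is $1$-Lipschitz for $g_s$ and $\delta=H_{s,t}f(q)-H_{s,t}f(p)$, then $D(s,t)\ge\delta^2/(8\tau+\delta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part (a).}
Let $c$ be a minimizing unit speed $g_t$-geodesic from $p$ to $q$, and let $k_\sigma=K(c(\sigma),t;\cdot,s)$.
Fix $\sigma$ and put $\psi=\partial_\sigma\log k_\sigma$.
The number $J=\int(\partial_\sigma k_\sigma)^2/k_\sigma\,dg_s$ equals $H_{s,t}\psi^2(c(\sigma))$, and it also equals the derivative of $H_{s,t}\psi$ in the direction $c'(\sigma)$.
So \eqref{eq:Poincare} gives $J^2\le J/(2\tau)$, and hence $\|\partial_\sigma\sqrt{k_\sigma}\|_{L^2}^2=J/4\le1/(8\tau)$.
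Using $(\sqrt{K_p}+\sqrt{K_q})^2\le2(K_p+K_q)$ and integrating along $c$, we get
\[ D(s,t)\le\big\|\sqrt{K_q}-\sqrt{K_p}\big\|_{L^2}^2\le\frac{d_t^2(p,q)}{8\tau}. \]

\textit{Part (b).}
Add a constant to $f$ so that $H_{s,t}f$ equals $\delta/2$ at $q$ and $-\delta/2$ at $p$.
By \eqref{eq:Poincare}, $H_{s,t}f^2\le V:=2\tau+\delta^2/4$ at both points.
Taking $\psi=\delta f/(2V)$ in \eqref{eq:variational} gives $D(s,t)\ge\delta^2/(4V)$.
\end{proof}

The key step is that $D$ is almost non-increasing in directions close to that of time translation.

\begin{lemma}\label{Lem:monotone}
Suppose that $R(p,t)$ and $R(q,t)$ are at most $\min_\M R(\cdot,s)+\Omega$.
Then at $(s,t)$ we have, for every $\lambda>0$,
\[ \partial_tD+(1-\lambda)\,\partial_sD\le\frac{2\Omega}\lambda . \]
\end{lemma}

\begin{proof}
Let $\psi$ be the maximizer in \eqref{eq:variational} at $(s,t)$, and keep it fixed.
As a function of the two times, the expression in braces lies below $D$ and touches it at $(s,t)$.
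So the two have the same first derivatives there.

Put $E=\int|\nabla\psi|^2(K_p+K_q)\,dg_s$.
By \eqref{eq:semigroup} and the identity $(1+\psi)K_p=(1-\psi)K_q$,
\[ \partial_sD=\int_\M\Big(\big((1+\psi)\Delta\psi+|\nabla\psi|^2\big)K_p-\big((1-\psi)\Delta\psi-|\nabla\psi|^2\big)K_q\Big)dg_s=E. \]
Since $|\psi|\le1$, we have $|\nabla(\psi\pm\frac12\psi^2)|\le2|\nabla\psi|$.
So Lemma \ref{Lem:commutator}(a), applied at $p$ and at $q$, gives $(\partial_t+\partial_s)D\le2\sqrt{2\Omega E}$.
Therefore
\[ \partial_tD+(1-\lambda)\partial_sD\le2\sqrt{2\Omega E}-\lambda E\le\frac{2\Omega}\lambda . \qedhere \]
\end{proof}

We can now prove the distance estimates.

\begin{proof}[Proof of Theorem \ref{Thm:quant}]
Write $\rho(l)=d_l(x,Y)$.
The assumption $\Omega h\le10^{-3}$ implies $h\le s$.
So, by \eqref{eq:Rlower}, we have $R\ge-n/s$ at all times after $s-h/2$.
Hence \eqref{eq:near} and Lemma \ref{Lem:monotone} apply, with the given $\Omega$, whenever the base points lie in $U\times[s,t]$ and the earlier time is at least $s-h/2$.

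\textit{Step 1.}
We prove the lower bound.
Let $y\in Y\cap U$ satisfy $d_t(x,y)=\rho(t)$, and let $f=d_s(x,\cdot)$.
Since $H_{s,t}f$ is $1$-Lipschitz for $g_t$, \eqref{eq:near} gives
\[ \rho(s)\le f(y)-f(x)\le H_{s,t}f(y)-H_{s,t}f(x)+3\sqrt{nh}\le\rho(t)+3\sqrt{nh}. \]

\textit{Step 2.}
Let $0<k\le h$ and $\lambda=(\Omega k)^{1/3}\le\frac1{10}$.
We claim that
\begin{equation}\label{eq:onestep}
\rho(t-\tfrac12k)\le(1+6\lambda)\,\rho(t-k)+3\sqrt{nk}.
\end{equation}
Choose a $g_{t-k}$-shortest curve in $U$ from $x$ to $Y$, with endpoint $y$.
Cut it into at most $\rho(t-k)/\ell+1$ pieces of $g_{t-k}$-length at most $\ell:=\sqrt{\lambda k}$.
Let $p,q$ be the endpoints of one piece.

Integrate Lemma \ref{Lem:monotone} along the line segment from $(t-\frac32k+\lambda k,\,t-k)$ to $(t-\frac12k,\,t)$, and use Lemma \ref{Lem:sandwich}(a) at its initial point.
This gives
\[ D:=D(t-\tfrac12k,t)\le\frac{\ell^2}{8(\frac12-\lambda)k}+\frac{2\Omega k}\lambda=\frac\lambda{4(1-2\lambda)}+2\lambda^2\le\frac\lambda4(1+11\lambda). \]
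In particular, $(1-D)^{-1}\le1+\lambda$.
Let $f=d_{t-k/2}(x,\cdot)$ and $u=H_{t-k/2,t}f$.
By Lemma \ref{Lem:sandwich}(b),
\[ (u(q)-u(p))^2\le\frac{4kD}{1-D}\le(1+11\lambda)(1+\lambda)\ell^2\le(1+6\lambda)^2\ell^2 . \]
We sum over the pieces and apply \eqref{eq:near} at $x$ and $y$:
\[ \rho(t-\tfrac12k)\le f(y)-f(x)\le(1+6\lambda)\big(\rho(t-k)+\ell\big)+3\sqrt{nk/2}. \]
Since $(1+6\lambda)\ell\le0.6\sqrt k$, this proves \eqref{eq:onestep}.

\textit{Step 3.}
Apply \eqref{eq:onestep} for $k=2^{-j}h$, $j=0,1,2,\ldots$.
We have $6\sum_j2^{-j/3}<30$ and $3\sum_j2^{-j/2}<11$.
So, for every $j$,
\[ \rho(t-2^{-j}h)\le e^{30(\Omega h)^{1/3}}\big(\rho(s)+11\sqrt{nh}\big). \]
The upper bound follows as $j\to\infty$, because $\rho$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We may assume that $t\ne t_0$.
Apply Theorem \ref{Thm:quant} on the interval $I$, with $x=x_0$, $Y=\{y_0\}$ and $R_0=r_0^{-2}$.
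Since $\min I\ge r_0^2/2$, we have
\[ \Omega h\le(1+2n)\alpha,\qquad \sqrt{nh}\le\sqrt{n\alpha}\;d_{t_0}(x_0,y_0). \]
So the theorem applies for small $\alpha$.
Whichever of $t,t_0$ comes first, it confines $d_t(x_0,y_0)/d_{t_0}(x_0,y_0)$ to an interval that depends only on $n,\alpha$ and shrinks to $\{1\}$ as $\alpha\to0$.
\end{proof}

\section{Gaussian bounds for the heat kernel and its gradient}\label{sec:Gauss}
In this section we use three earlier results, all of which are also taken as known in \cite[section 2]{BZ1}.
\begin{enumerate}[label=(\roman*)]
\item If $R\ge-\Lambda/(t-s)$ on $\M\times[s,t]$, then $K(\cdot,t;\cdot,s)\le C(t-s)^{-n/2}$, where $C=C(n,\Lambda,\nu[g_0,2T])$.
See \cite{Z12} and \cite[Theorem 7.1]{Ba1}.
\item If $R(y,\cdot)\le R_0$ on $[s,t]$, then $K(y,t;y,s)\ge(4\pi(t-s))^{-n/2}e^{-R_0(t-s)/3}$.
This is \cite[Corollary 9.5]{P}, applied with the constant curve.
\item If $\Box w=0$ and $0<w<J$ on $\M\times[m,t]$, then $|\nabla w|^2\le(t-m)^{-1}w^2\log(J/w)$ at time $t$.
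See \cite[Theorem 3.2]{Z06}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm:Gauss}]
We let $C$ denote constants depending only on $n$, $A$ and $\nu[g_0,2T]$.
Put $\Omega=R_0+n/s$, so that $\Omega\tau\le(n+1)A$ and $|R|\le\Omega$ on $\M\times[s,t]$.
Let $m=(s+t)/2$, $d=d_s(x,y)$, and
\[ K_1=K(x,t;\cdot,m),\qquad K_2=K(\cdot,m;y,s). \]
By (i) we have $K_1,K_2\le C\tau^{-n/2}$.

\textit{Step 1.}
We prove the upper bound.
Let $u_l=H_{s,l}d_s(y,\cdot)$.
Then $|\nabla u|\le1$, and Lemma \ref{Lem:commutator}(b) gives $|\Delta u|=|\partial_lu|\le C(l-s)^{-1/2}$.
In particular, $u_t(x)\ge d-C\sqrt\tau$.

Let $\mu\ge0$.
Since $\Box e^{-\mu u}\ge-\mu^2e^{-\mu u}$, it follows from \eqref{eq:Duhamel} that
\[ \int_\M e^{-\mu u}K_1\,dg_m\le\exp\big(\tfrac12\mu^2\tau-\mu u_t(x)\big)\le\exp\big(\tfrac12\mu^2\tau-\mu d+C\mu\sqrt\tau\big). \]
On the other hand, integration by parts gives
\[ \frac d{dl}\int_\M e^{\mu u}K(\cdot,l;y,s)\,dg_l=\int_\M\big(2\mu\Delta u+\mu^2|\nabla u|^2-R\big)e^{\mu u}K(\cdot,l;y,s)\,dg_l . \]
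The integral being differentiated tends to $1$ as $l\searrow s$, so
\[ \int_\M e^{\mu u}K_2\,dg_m\le C\exp\big(\tfrac12\mu^2\tau+C\mu\sqrt\tau\big). \]
By the reproduction formula and Cauchy--Schwarz,
\begin{align*}
K(x,t;y,s)=\int_\M K_1K_2\,dg_m&\le\frac C{\tau^{n/2}}\int_\M\sqrt{e^{-\mu u}K_1}\sqrt{e^{\mu u}K_2}\,dg_m\\
&\le\frac C{\tau^{n/2}}\exp\big(\tfrac12\mu^2\tau-\tfrac12\mu d+C\mu\sqrt\tau\big).
\end{align*}
For $\mu=d/(2\tau)$ the exponent is at most $-d^2/(8\tau)+Cd/\sqrt\tau\le-d^2/(9\tau)+C$.

\textit{Step 2.}
Since $K(\cdot,t;y,s)=H_{m,t}K_2$, the first inequality in \eqref{eq:Poincare} gives
\[ |\nabla_xK(x,t;y,s)|^2\le\tau^{-1}H_{m,t}K_2^2(x)\le C\tau^{-1-n/2}K(x,t;y,s). \]
The gradient bound now follows from Step 1.

\textit{Step 3.}
For the lower bound we argue as in \cite{Z12,BZ1}.
By (i), the function $w=K(\cdot,\cdot;y,s)$ is less than $J=C\tau^{-n/2}$ on $\M\times[m,t]$.
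By (iii), $\sqrt{\log(J/w)}$ is $(2\tau)^{-1/2}$-Lipschitz at time $t$, and by (ii) it is at most $C$ at $(y,t)$.
Hence
\[ K(x,t;y,s)\ge C^{-1}\tau^{-n/2}\exp\big({-d_t^2(x,y)/\tau}\big). \]
Finally, divide $[s,t]$ into $\lceil10^3(n+1)A\rceil$ equal intervals and apply Theorem \ref{Thm:quant} on each, with $U=\M$.
This gives $d_t(x,y)\le C(d+\sqrt\tau)$ and completes the proof.
\end{proof}

\section{Backward pseudolocality}\label{sec:pseudo}
We need to know that a scalar curvature bound slows down the evolution of the curvature tensor.
This is part of \cite[Lemma 6.1]{BZ1}, and the underlying bound on the Ricci curvature is due to Wang \cite[Theorem 3.2]{W}.
We include a proof by the maximum principle.
In this section, constants depend only on $n$.

\begin{lemma}\label{Lem:slow}
Let $0<r^2\le t$, and suppose that $|{\Rm}|\le r^{-2}$ and $|R|\le n$ on $P(x,t,r,-r^2)$.
If $\Rm(x,t)\neq0$, then $|\partial_t|{\Rm}||(x,t)\le Cr^{-3}$.
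\end{lemma}

\begin{proof}
Rescale so that the radius is $1$.
Then $|{\Rm}|\le1$ and $|R|\le\theta:=nr^2$, and we must show that $|\partial_t|{\Rm}||(x,t)\le C\sqrt\theta$.
By the curvature bound, there is a $c>0$ such that
\[ W=\{(z,l)\;:\;d_l(x,z)\le c,\ \ t-\tfrac12\le l\le t\} \]
lies in $P(x,t,\frac12,-\frac12)$.
Shi's estimates \cite{Sh} give $|\nabla{\Rm}|+|\nabla^2{\Rm}|\le C$ on $W$.
Since $\Box\Ric=\Rm*\Ric$, it follows that on $W$
\[ \Box|\nabla^j{\Ric}|^2\le-2|\nabla^{j+1}{\Ric}|^2+C\sum_{i\le j}|\nabla^i{\Ric}|^2,\qquad j=0,1,2. \]

Let $\eta=\zeta(l)\chi(d_l(x,z))$ be a standard cutoff function, with $\chi$ non-increasing and constant near $0$, such that $0\le\eta\le1$, $\eta(x,t)=1$, and $\eta=0$ on the parabolic boundary of $W$.
By Laplacian comparison and the curvature bound, $|\nabla\eta|\le C$ and $\Box\eta\le C$ in the barrier sense.
The functions $Q_j=\eta^{2j}|\nabla^j{\Ric}|^2$ therefore satisfy
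\[ \Box(\eta^2Q_j)\le-Q_{j+1}+C(Q_0+\ldots+Q_j),\qquad j=0,1,2. \]
As $\Box R=2Q_0$, the function
\[ F=\eta^2(Q_2+bQ_1+b^2Q_0)-b^3R \]
satisfies $\Box F\le0$ for a large constant $b\geq 1$.
On the parabolic boundary $F\le b^3\theta$.
By the maximum principle, $|{\Ric}|^2+|\nabla^2{\Ric}|^2\le2b^3\theta$ at $(x,t)$.
The lemma follows, because the variation formula for the curvature tensor gives $|\partial_t|{\Rm}||\le C(|\nabla^2{\Ric}|+|{\Rm}||{\Ric}|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:pseudo}]
Rescale so that $r_0=1$.
Put $B=B(x_0,t_0,1)$ and $s=t_0-2\eps^2$, where $\eps$ is small.
Then $s\ge\frac12$, and $|R|\le n$ on $Z:=\overline B\times[s,t_0]$.

\textit{Step 1.}
We construct a barrier.
Let
\[ \phi(\cdot,t)=10\sqrt{n(t-s)}-H_{s,t}d_s(x_0,\cdot). \]
This function is $1$-Lipschitz for $g_t$.
For small $\eps$, Lemma \ref{Lem:commutator}(b) with $\Omega=1+2n$ shows that on $Z$, for $t>s$,
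\begin{equation}\label{eq:dtphi}
4\sqrt{\frac n{t-s}}\le\partial_t\phi\le6\sqrt{\frac n{t-s}} .
\end{equation}
Integrating in time, we obtain on $Z$
\begin{equation}\label{eq:phi}
8\sqrt{n(t-s)}\le\phi+d_s(x_0,\cdot)\le12\sqrt{n(t-s)} .
\end{equation}

If $\partial B\ne\emptyset$, then Theorem \ref{Thm:quant} with $Y=\partial B$ and $U=\overline B$ gives $d_s(x_0,\partial B)\ge\frac12$ for small $\eps$.
So \eqref{eq:phi} implies, again for small $\eps$, that $\phi\le0$ on $\overline B\times\{s\}$ and on $\partial B\times[s,t_0]$, and that $\phi\le1\le|{\Rm}|^{-1/2}$ on $\overline B\times\{t_0\}$.

Moreover, $\phi(x_0,t_0)\ge8\sqrt{2n}\,\eps$.
By the Lipschitz bound and \eqref{eq:dtphi}, on $P(x_0,t_0,\eps,-\eps^2)$ we have
\[ \phi\ge\big(8\sqrt{2n}-1-12(\sqrt2-1)\sqrt n\big)\eps>\eps . \]
It therefore suffices to prove that $|{\Rm}|^{-1/2}\ge\phi$ on $Z$.

\textit{Step 2.}
Suppose that the minimum of $|{\Rm}|^{-1/2}-\phi$ over $Z$ is $-m<0$, and that it is attained at $(\bar x,\bar t)$.
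By Step 1 we have $\bar x\in B$ and $s<\bar t<t_0$.
Put
\[ r=|{\Rm}|^{-1/2}(\bar x,\bar t)=\phi(\bar x,\bar t)-m,\qquad c=\frac1{20n},\qquad P'=P(\bar x,\bar t,cr,-c^2r^2). \]
By \eqref{eq:phi}, $r\le12\sqrt{n(\bar t-s)}$, and so $c^2r^2\le\frac12(\bar t-s)$.
On the ball $B(\bar x,\bar t,cr)$ the function $\phi(\cdot,\bar t)$ is positive.
Hence this ball does not meet $\partial B$, and $P'\subset Z$.

On $P'$, \eqref{eq:dtphi} gives $\partial_t\phi\le6\sqrt{2n/(\bar t-s)}\le102n/r$.
Consequently, on $P'$,
\[ |{\Rm}|^{-1/2}\ge\phi-m\ge r-cr-102nc^2r\ge\tfrac12r . \]
So Lemma \ref{Lem:slow} applies at $(\bar x,\bar t)$ with radius $cr$, and it yields
\[ \big|\partial_t|{\Rm}|^{-1/2}\big|(\bar x,\bar t)=\tfrac12r^3\big|\partial_t|{\Rm}|\big|(\bar x,\bar t)\le Cc^{-3}. \]
But the minimum is attained at an interior time, so \eqref{eq:dtphi} gives
\[ \partial_t|{\Rm}|^{-1/2}(\bar x,\bar t)=\partial_t\phi(\bar x,\bar t)\ge4/\eps . \]
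This is a contradiction if $\eps=\eps(n)$ is small enough.
\end{proof}

\end{document}
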